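# A short proof of the uniformly polynomial-time Nielsen–Thurston classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baroni proved that the Nielsen–Thurston type of a surface homeomorphism, and coarse distances in the curve graph, can be computed in time polynomial in both the input size and the complexity of the surface. We give a short proof of both theorems. It replaces train track splitting sequences by nested subarcs of one curve, and subsurface projections by the four-point inequality. It also gives more: the distance is approximated within a factor independent of the surface.

## 1. Introduction

We use Baroni's setting [Ba]. The surface $S$ is connected, orientable and of finite type, closed or punctured. It has Euler characteristic $\chi$ and complexity $\xi=3\,\mathrm{genus}-3+\#\text{punctures}\ge2$, and is given by an ideal or one-vertex triangulation.

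A *curve* is an essential simple closed curve. It is given by its normal coordinates in binary, and $\|a\|$ is the logarithm of their sum. This agrees with the bit size up to a factor $O(\xi)$. We write $i$ for geometric intersection number and $d$ for distance in the curve graph.

An orientation-preserving homeomorphism $f$ may be given in any form, of size $\|f\|$, such that for every curve $a$:

- $f(a)$ is computable in time polynomial in $\xi$, $\|f\|$ and $\|a\|$;
- $\|f(a)\|\le\|a\|+\mathrm{poly}(\xi,\|f\|)$.

**Theorem A.** One can decide whether $f$ is periodic, reducible and non-periodic, or pseudo-Anosov in time polynomial in $\xi$ and $\|f\|$.

**Theorem B.** There is an absolute constant $C$ with the following property. Given curves $a$ and $b$, one can compute, in time polynomial in $\xi$, $\|a\|$ and $\|b\|$, an integer $E(a,b)$ such that
$$E(a,b)\le d(a,b)\le C\cdot E(a,b).$$

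**Previous results.** Bestvina and Handel [BH] gave a classification algorithm. For each fixed surface, Bell and Webb [BW] compute exact distances and Nielsen–Thurston types in polynomial time. Baroni [Ba] proved Theorem A, and Theorem B with a multiplicative error of order $\xi$ and an additive error of order $\xi^2$. I know of no other proof of these uniform results. The later algorithm of Margalit, Strenner, Taylor and Yurttaş [MSTY] is also polynomial in $\xi$, but it assumes that its input is pseudo-Anosov.

**What is new.** The contributions are the proof and the absolute constant in Theorem B. There are three simplifications.

1. Baroni analyses sequences of splits and twists to reach one-switch and then "deeply nested" train tracks. We choose each subarc of $a$ inside a single band of parallel strands of $b$. The pigeonhole principle supplies a wide band (Lemma 1).
2. The lower bound on distance then needs no subtracks or diagonal extensions. A curve that enters a band between two strands it cannot cross must run through the whole band (Lemma 2).
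3. To pass from distances to classification, one use of the four-point inequality replaces canonical reduction systems, subsurface projections and the bounded geodesic image theorem.

I do not estimate the degrees of the polynomials, which Baroni does for punctured surfaces in two remarks.

**Credit.** Measuring progress by nesting is due to Masur and Minsky [MM], and selecting a subsequence by a filling test follows [Ba]. Lemma 2 is in the spirit of Baroni's deep nesting and of Leininger's proof of the nesting lemma in [GT]. The curves of §5 are the surgeries of Lickorish and Hempel [He]. Classifying by distances follows [BW], and inequality (3) is a standard fact about hyperbolic spaces [CDP, Chapter 9].

## 2. Quoted results

We use standard surface topology [FM], in particular the bigon criterion. A connected graph in $S$ *fills* if all its complementary regions are discs or once-punctured discs. Equivalently, it meets every curve. Pruning a dangling arc does not affect whether a graph fills.

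We also use five results.

**(M) Minimal position** (Lackenby; Lackenby–Yazdi). *Given curves $a,b$, in time polynomial in $\xi,\|a\|,\|b\|$ one can decide whether they are isotopic. In the same time one can compute a triangulation with $O(\xi)$ triangles in which, after isotopy, $a$ is a union of edges and $b$ is normal and in minimal position with $a$.* The vertices include the punctures, and there may be others.

The isotopy test is [La, Theorem 1.2]. The rest is how intersection numbers are computed in [La, §7]. Theorems 7.4 and 7.5 of [LY] give flips and twists after which $a$ is an edge or meets each edge at most twice. One carries $b$ along [SSS], subdivides along $a$ if necessary, and applies [La, Theorem 6.3], which puts a normal curve in minimal position with a simplicial one.

**(O) Orbit counting** (Agol–Hass–Thurston [AHT]). A *pairing* joins $x$ to $c+x$ for all $x$ in an interval of integers, or joins $x$ to $c-x$ for all such $x$. *Suppose the edges of a graph on $\{1,\dots,M\}$ are given by $k$ pairings. In time polynomial in $k$ and $\log M$, one can count its components, and count the vertices of a given interval that lie in the component of a given vertex.* The second count is their weighted algorithm, with two indicator functions as weights.

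**(I) Intersection bound** (Hempel; Bowditch). *If $i(x,y)\ge1$, then $d(x,y)\le2+c_0\log i(x,y)/\log\xi$, where $c_0$ is absolute.* For large $\xi$ this follows from [Bo, Lemma 2.1]. For small $\xi$ it follows from Hempel's bound $2+2\log_2 i(x,y)$; see [He, Lemma 2.1] and [Sc, Lemma 1.21].

**(T) Translation length** (Gadre–Tsai [GT, Theorem 5.1]). *If $f$ is pseudo-Anosov, then $\liminf_k d(x,f^kx)/k\ge1/(162\chi^2+6|\chi|)$ for every curve $x$.* By the triangle inequality, $d(x,f^kx)\ge k/(165\chi^2)$ for all $k\ge1$.

**(H) Uniform hyperbolicity** ([Bo]; independently Aougab, Clay–Rafi–Schleimer and Hensel–Przytycki–Webb). *There is an absolute constant $\delta$ such that, for all curves $x,y,z,w$,*
$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+\delta.$$

Baroni's proof also quotes (I), (T) and the results in (M), which themselves rest on (O). In place of (H) it quotes the uniform bounded geodesic image theorem. Theorem B uses only (M), (O) and (I). We use no lemma proved in [Ba].

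## 3. The distance algorithm

Apply (M). If $a$ and $b$ are disjoint, output $0$ or $1$ according to whether they are isotopic. So assume that $N=|a\cap b|\ge1$. Let $t=O(\xi)$ be the number of triangles, and put
$$K=12t+13.$$
Call one side of $a$ the *upper* side.

The letter $\alpha$ always denotes a subarc of $a$ that meets $b$ and whose endpoints are neither vertices nor points of $b$. Write $|\alpha|=|\alpha\cap b|$. The points of $\alpha\cap b$ cut $b$ into $|\alpha|$ paths, the *returns* to $\alpha$. For $q\in\alpha\cap b$, let $r_\alpha(q)$ be the return that leaves $q$ upwards.

The curve $b$ cuts each triangle into *pieces*. These are the *strips* between adjacent parallel normal arcs, and at most four others.

**Lemma 1 (a wide band).** Every $\alpha$ contains a subarc $\alpha'$ with $|\alpha'|=\lceil|\alpha|/K\rceil$ such that:

1. the returns $r_\alpha(q)$, for $q\in\alpha'\cap b$, are parallel, meaning that consecutive ones are the two sides of a chain of strips;
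2. none of these returns ends on the upper side of $\alpha'$.

*Proof.* Call a piece *special* if it is not a strip or if it contains an endpoint of $\alpha$. There are at most $4t+4$ special pieces, and each meets the sides of its triangle in at most three segments.

A *gap* is a subarc of $\alpha$ between consecutive points of $b$. From a gap, walk upwards through non-special strips until you come back to $\alpha$ or must enter a special piece. In the second case call the gap *bad*. A walk can be retraced from the segment where it stops, so there are at most $3(4t+4)=K-1$ bad gaps. They divide $\alpha\cap b$ into at most $K$ runs. Take $\alpha'$ around $\lceil|\alpha|/K\rceil$ consecutive points of the longest run. This gives property 1.

If $r_\alpha(q)$ ended at $q'\in\alpha'$ from above, it would be the reverse of $r_\alpha(q')$. But these two returns follow the same path in the dual graph of the triangulation, and a nonempty path without backtracking is never its own reverse. ∎

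**The algorithm.**

1. Let $\alpha_0$ contain all of $a\cap b$. Apply Lemma 1 repeatedly to get $\alpha_0\supset\alpha_1\supset\dots\supset\alpha_n$, stopping when $\alpha_n\cap b$ is a single point $p$. Then $n=\lceil\log_KN\rceil$.
2. Let $r_k=r_{\alpha_k}(p)$. Let $\beta_k$ be $r_k$ stopped just short of its end, at the midpoint of its last normal arc.
3. Put $k_0=0$. Given $k_s$, let $k_{s+1}$ be the least $k$ with $k_s<k\le n$ such that $\alpha_{k_s+1}\cup\beta_k$ fills. Stop when there is no such $k$, and let $k_m$ be the last term.
4. Output $E(a,b)=m+2$.

Each $r_k$ is an initial part of $r_{k+1}$, and $r_n$ is all of $b$.

## 4. The lower bound

For $j<n$ and $q\in\alpha_{j+1}\cap b$, let $\beta_j(q)$ be $r_{\alpha_j}(q)$ stopped at the midpoint of its last normal arc. Thus $\beta_j=\beta_j(p)$. By Lemma 1 these arcs are disjoint and parallel. They are therefore vertical segments of an embedded rectangle $R_j$ with base in $\alpha_{j+1}$. (It degenerates to an arc if $|\alpha_{j+1}|=1$.) The rectangle contains no puncture, and $a$ crosses it in horizontal segments.

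Say that a curve *follows* $\beta_k$ if it is isotopic to a curve that contains $\beta_k$ and is in minimal position with $a$.

**Lemma 2 (trapping).** Let $j<k$, and suppose that $\alpha_{j+1}\cup\beta_k$ fills. If $v$ follows $\beta_k$ and $i(v,w)=0$, then $w$ follows $\beta_j$.

*Proof.* Take $v$ to contain $\beta_k$ and to be in minimal position with $a$. Among representatives of $w$ disjoint from $v$, choose one that meets $a$ as few times as possible. Then $w$ has no bigon with $a$. Indeed, $v$ cannot enter an innermost such bigon without forming a bigon with $a$ itself, so the bigon could be removed.

Let $q,q'$ be the outermost points of $\beta_k$ on $\alpha_{j+1}$. Pruning the ends of $\alpha_{j+1}$ shows that $[q,q']\cup\beta_k$ fills. Since $w$ misses $\beta_k$, it crosses $\alpha_{j+1}$ strictly between $q$ and $q'$.

Because $\alpha_k\subset\alpha_j$, the path $r_k$ is a concatenation of returns to $\alpha_j$. It starts upwards, and $\beta_k$ omits its terminal end. So $\beta_k$ contains both $\beta_j(q)$ and $\beta_j(q')$, and $w$ can cross neither of them.

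Now trace $w$ upwards from its crossing point. It is trapped in $R_j$ between these two vertical segments. It cannot return to the horizontal segment of $a$ that it last crossed, since that would create a bigon. Hence $w$ contains an arc from the base of $R_j$ to the top that meets each segment of $a\cap R_j$ exactly once.

An isotopy of $S$, supported near $R_j$ and preserving $a$, slides this arc horizontally onto $\beta_j$. The image of $w$ contains $\beta_j$ and is still in minimal position with $a$. ∎

The curve $b$ follows $\beta_{k_m}$. By Lemma 2 and induction on $s\le m$, every curve within distance $s$ of $b$ follows $\beta_{k_{m-s}}$. A curve that follows $\beta_0$ meets $a$ at $p$ in minimal position, so it has distance at least $2$ from $a$. Thus the whole ball of radius $m$ about $b$ is at distance at least $2$ from $a$, and
$$d(a,b)\ge m+2.\tag{1}$$

## 5. The upper bound

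Let $\Delta$ be the largest distance between two curves with intersection number at most $4K$. Since $K=O(\xi)$, (I) bounds $\Delta$ by an absolute constant.

**Surgery curves.** Given $\alpha$, take either

- one return to $\alpha$ whose ends are on opposite sides of $\alpha$, or
- two returns, one with both ends on the upper side and one with both ends on the lower side.

Inside a thin disc around $\alpha$, join the upper ends to the lower ends by one or two disjoint arcs, each crossing $\alpha$ once. Call the resulting simple closed curve $x$ an *$\alpha$-curve*.

Each arc of $x\setminus a$ comes from an arc of $b\setminus a$ by sliding its ends along $a$. So $x$, like $b$, has no bigon with $a$. Hence $i(x,a)=|x\cap a|>0$, and $x$ is essential.

Any two returns that are consecutive along $b$ yield an $\alpha$-curve. Indeed, if neither is of the first kind, then together they are of the second, because $b$ crosses $\alpha$ between them.

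**Lemma 3.** If $x$ is an $\alpha_k$-curve and $x'$ is an $\alpha_{k+1}$-curve, then $d(x,x')\le2\Delta$.

*Proof.* Suppose two curves run along $b$ outside a disc, and cross the disc in $u$ and $u'$ arcs respectively. They can be pushed apart outside the disc and straightened inside it, so their intersection number is at most $uu'$.

On average, a return to $\alpha_{k+1}$ consists of $|\alpha_k|/|\alpha_{k+1}|\le K$ returns to $\alpha_k$. So some two consecutive returns to $\alpha_{k+1}$ consist of at most $2K$ returns to $\alpha_k$. They yield an $\alpha_{k+1}$-curve $y$. (If $|\alpha_{k+1}|=1$, take $y=b$.) A thin disc around $\alpha_k$ gives $i(x,y)\le4K$, and one around $\alpha_{k+1}$ gives $i(y,x')\le4$. ∎

For each $k<n$, choose an $\alpha_k$-curve $x_k$ whose returns lie in $r_{k+1}$. To see that one exists, consider two cases.

- If $r_{k+1}\ne r_k$, then $r_{k+1}$ contains two consecutive returns to $\alpha_k$.
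- If $r_{k+1}=r_k$, then $r_k$ ends on $\alpha_{k+1}$. It arrives from below by Lemma 1, so it is of the first kind.

Put $x_n=b$, which is an $\alpha_n$-curve. The algorithm does not need to compute these curves.

**Lemma 4.** If $j<k$ and $G=\alpha_{j+1}\cup\beta_k$ does not fill, then $d(x_j,x_k)\le6\Delta$.

*Proof.* By Lemma 3 we may assume that $k\ge j+2$. Let $e$ be the short final part of $r_k$ omitted from $\beta_k$. We first find a curve $z$ that misses $G$ and crosses $e$ at most twice.

If $G\cup e$ does not fill, take $z$ disjoint from it. Otherwise, take any curve $z$ disjoint from $G$. It lies in the region of $S\setminus G$ containing the interior of $e$. This region is obtained from one or two discs, each with at most one puncture, by gluing along $e$. So it is an annulus, a once-punctured annulus or a twice-punctured disc. In each case $z$ is isotopic to a boundary component of a regular neighbourhood of $G$, which crosses $e$ at most twice.

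Outside an arbitrarily thin neighbourhood of $\alpha_{j+1}$, both $x_{j+1}$ and $x_{k-1}$ lie in $r_k$. So each meets $z$ at most twice, and $d(x_{j+1},x_{k-1})\le2\Delta$. Two applications of Lemma 3 finish the proof. ∎

By the minimality of $k_{s+1}$ and Lemma 4, we have $d(x_{k_s},x_{k_{s+1}-1})\le6\Delta$. Lemma 3 then gives $d(x_{k_s},x_{k_{s+1}})\le8\Delta$. The stopping rule and Lemma 4 give $d(x_{k_m},b)\le6\Delta$. Finally, $x_0$ meets $a$ at most twice, so $d(a,x_0)\le\Delta$. Adding these,
$$d(a,b)\le(8m+7)\Delta\le8\Delta\,(m+2).\tag{2}$$
Inequalities (1) and (2) are the bounds claimed in Theorem B.

## 6. Running time

The algorithm uses Lemma 1 $n$ times and makes at most $n$ filling tests, where $n=\lceil\log_KN\rceil$ is polynomial in the input size. Both operations are applications of (O) to the following two graphs.

**Returns.** Take the normal arcs of $b$ as vertices, numbered consecutively within each of the $3t$ parallel families. Join two if they share an endpoint outside $\alpha_k$. This takes $O(t)$ pairings, and the components are the returns to $\alpha_k$. By (O), we can count the normal arcs of $r_k$ in any interval. Binary search among the arcs touching $\alpha_k$ then locates the last arc of $r_k$.

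**Regions.** Let $\alpha$ be one of the arcs $\alpha_j$. Let $\beta$ be either $b$, or some $\beta_k$ with its final half-arc pruned. Take as vertices the pieces into which $\beta$ cuts the triangles, numbered consecutively along each parallel family. Join two pieces if they are adjacent across a segment of an edge outside $\alpha$.

Along an edge, the pieces on the two sides advance in step, except at the ends of families and at the endpoints of $\alpha$ and $\beta$. The counts from the first graph give all these positions. So we obtain $O(t)$ pairings, whose components are the complementary regions of $\alpha\cup\beta$.

**Carrying out Lemma 1.** Take $\beta=b$. A gap is bad exactly when the region above it contains a special piece. The pieces just above $\alpha$ form $O(t)$ intervals. For each special piece, use (O) and binary search to list those in its region. This finds all the bad gaps, of which there are fewer than $K$, and hence finds $\alpha'$.

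**Testing for filling.** Let $\bar S$ be $S$ with its punctures filled in. When $\beta$ is an arc as above, the graph $G=\alpha\cup\beta$ is connected, and $\chi(G)=2-|\alpha\cap\beta|$ is known from the first graph. Each region of $\bar S\setminus G$ has Euler characteristic at most $1$, with equality only for a disc. Therefore $G$ fills if and only if there are exactly $\chi(\bar S)-\chi(G)$ regions and no two punctures lie in the same region. Both conditions are decided by (O).

This completes the proof of Theorem B. ∎

## 7. Proof of Theorem A

By the two assumptions on $f$, we can compute $f^k(x)$ in time polynomial in $\xi$, $\|f\|$, $\|x\|$ and $k$.

### Deciding whether $f$ is periodic

Glue the triangles of the input triangulation along a spanning tree of its dual graph. This presents $S$ as a convex polygon with paired sides. The side pairs $e$ give generators $g_e$ of $\pi_1(S)$.

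A chord joining the midpoints of the two $e$-sides gives a simple loop representing $g_e$. For $e\ne e'$, the four midpoints can be joined by two disjoint chords, each from an $e$-side to an $e'$-side. This gives a simple loop representing $g_eg_{e'}$ or $g_eg_{e'}^{-1}$. These $O(\xi^2)$ loops are normal and meet each edge at most twice, so we can check which are essential by cutting along them. Let $\mathcal A$ be the set of essential ones.

Every curve $c$ has positive intersection number with some member of $\mathcal A$. Otherwise, each of the elements above would fix a point of the tree dual to the lifts of $c$. By Serre's lemma [Se, §I.6.5], the fixed subtrees of the generators would then meet pairwise, and so have a common point. But $\pi_1(S)$ fixes no point of this tree, since $c$ is essential.

It follows that only finitely many mapping classes fix every member of $\mathcal A$. Indeed, the total length of $\mathcal A$ is a proper function on Teichmüller space [Ke], where the mapping class group acts properly discontinuously.

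A periodic class has order at most $42|\chi|$, because it is realised by a hyperbolic isometry, and the quotient orbifold has Euler characteristic at most $-1/42$ [FM, Chapter 7]. Thus $f$ is periodic if and only if some $f^k$ with $1\le k\le42|\chi|$ fixes every member of $\mathcal A$ up to isotopy. We test this using (M).

### Deciding between reducible and pseudo-Anosov

Suppose that $f$ is not periodic, and fix $x\in\mathcal A$.

If $f$ is reducible, let $c$ be a component of an invariant multicurve, and let $h$ be any power of $f$. Since $d(c,h^{\pm1}c)\le1$, both $d(x,c)$ and $d(h^2x,c)$ are at most $d(hx,c)+1$. Applying (H) to $x,\,h^2x,\,hx,\,c$ and cancelling $d(hx,c)$ gives
$$d(x,h^2x)\le d(x,hx)+\delta+1.\tag{3}$$
Put $B_s=C\cdot E(x,fx)+(\delta+1)s$. By (3) and induction on $s$, a reducible $f$ satisfies
$$E(x,f^{2^s}x)\le d(x,f^{2^s}x)\le B_s\qquad\text{for all }s\ge0.$$
If instead $f$ is pseudo-Anosov, then (T) and Theorem B give
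$$E(x,f^{2^s}x)\ge\frac{2^s}{165\,C\chi^2}\qquad\text{for all }s\ge0.$$

Take the least $s$ with $2^s>165\,C\chi^2B_s$. Then
$$f\text{ is pseudo-Anosov}\iff E(x,f^{2^s}x)>B_s.$$
The number $E(x,fx)$ is $O(\log(2+i(x,fx)))$, because $m\le n$ in §3. So $E(x,fx)$, and hence $2^s$, is bounded by a polynomial in $\xi$ and $\|f\|$. We can therefore compute $f^{2^s}(x)$ and carry out this test in polynomial time. ∎

## References

Theorem numbers in [GT], [La] and [LY] refer to the arXiv versions.

- [AHT] I. Agol, J. Hass, W. Thurston, *The computational complexity of knot genus and spanning area*, Trans. Amer. Math. Soc. 358 (2006).
- [Ba] F. Baroni, *Uniformly polynomial-time classification of surface homeomorphisms*, Math. Ann. 392 (2025), 3247–3298; arXiv:2402.00231.
- [BH] M. Bestvina, M. Handel, *Train-tracks for surface homeomorphisms*, Topology 34 (1995).
- [Bo] B. Bowditch, *Uniform hyperbolicity of the curve graphs*, Pacific J. Math. 269 (2014).
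- [BW] M. Bell, R. Webb, *Polynomial-time algorithms for the curve graph*, arXiv:1609.09392.
- [CDP] M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.
- [FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- [GT] V. Gadre, C.-Y. Tsai, *Minimal pseudo-Anosov translation lengths on the complex of curves*, Geom. Topol. 15 (2011); arXiv:1101.2692.
- [He] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001).
- [Ke] S. Kerckhoff, *The Nielsen realization problem*, Ann. of Math. 117 (1983).
- [La] M. Lackenby, *Some fast algorithms for curves in surfaces*, Discrete Comput. Geom. (2026); arXiv:2401.16056.
- [LY] M. Lackenby, M. Yazdi, *Bounds for the number of moves between pants decompositions, and between triangulations*, arXiv:2401.14233.
- [MM] H. Masur, Y. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999).
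- [MSTY] D. Margalit, B. Strenner, S. Taylor, S. Ö. Yurttaş, *Quadratic-time computations for pseudo-Anosov mapping classes*, arXiv:2408.07596.
- [Sc] S. Schleimer, *Notes on the complex of curves*, lecture notes.
- [Se] J.-P. Serre, *Trees*, Springer, 1980.
- [SSS] M. Schaefer, E. Sedgwick, D. Štefankovič, *Computing Dehn twists and geometric intersection numbers in polynomial time*, Proc. 20th Canadian Conference on Computational Geometry, 2008.
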